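\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label={\rm(\roman*)}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spz}{sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
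\newcommand{\DD}{\mathbb D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}

\title{On normal toric degenerations of polarized surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth polarized complex surface $(X,L)$ degenerates to a normal toric surface if and only if $X$ is rational and $K_X\cdot L<0$, and we describe all polygons that occur. As an application, we exhibit polarized surfaces that have normal toric degenerations although none of their valuation semigroups induces one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A main reason to ask whether a valuation semigroup is finitely generated is that a positive answer degenerates the underlying variety to a toric one \cite{And}. This is how Newton--Okounkov bodies \cite{KK,LM} lead to integrable systems \cite{HK}. Finite generation is delicate even on toric surfaces, where Altmann, Haase, K\"uronya, Schaller and Walter \cite{AHKSW} have determined it for flags given by one-parameter subgroups.

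Finite generation alone does not reduce the geometry to a polytope, because the toric limit need not be normal. It is the \emph{normal} limits whose Hilbert function counts lattice points, and whose singularities and deformations can be read off from a fan. In this article, we determine all smooth polarized surfaces that have a normal toric limit.

\subsection{Normal toric degenerations}

Let $X$ be a smooth complex projective surface and $L$ an ample divisor. A \emph{normal toric degeneration} of $(X,L)$ is a flat polarized family over a connected curve with two distinguished fibres: one is $X$, polarized by a multiple $kL$, and the other is the toric surface of a polygon $k\Delta$; see Definition~\ref{def:deg}. We do not require the remaining fibres to be isomorphic to $X$.

Most of what is known concerns del Pezzo surfaces. The toric degenerations of $\PP^2$ are the weighted projective planes given by Markov triples \cite{HP}. For anticanonically polarized del Pezzo surfaces, the $\Q$-Gorenstein toric degenerations are organized by mutation in \cite{KNP}; see also \cite{UZ}, and \cite{Zun} for Hirzebruch surfaces. Merz \cite{Mer} asked when a Newton--Okounkov body induces a normal degeneration. He showed that suitable flags do so for every polarization of the plane blown up in at most six general points, and of two weak del Pezzo surfaces.

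Comparing Hilbert and Ehrhart polynomials shows that $-K_X\cdot L$ has to be the lattice perimeter of $\Delta$. In particular, it has to be positive. The same inequality appears in symplectic geometry: Li, Min and Ning \cite[Theorem~1]{LMN} proved that a rational symplectic four-manifold has an almost toric fibration exactly when $c_1\cdot[\omega]>0$. Their bases are polygons with triangles removed and sides glued, so they are not moment polygons of toric surfaces.

\subsection{Results}

Our main result says that there is no further obstruction on a rational surface.

\begin{introthm}[Theorem~\ref{thm:main}]
A smooth polarized surface $(X,L)$ has a normal toric degeneration if and only if $X$ is rational and $K_X\cdot L<0$.
\end{introthm}

For instance, if $L=dH-\sum m_iE_i$ is ample on a blow-up of the plane, then the condition reads $\sum m_i<3d$. There is no restriction on the number or the position of the points. The surface need not be a Mori dream space, and $-K_X$ need not be pseudo-effective.

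To describe the polygons, we attach a lattice $\Lambda_Y$ to every toric surface $Y$ with Wahl singularities. A \emph{Wahl model} of $X$ is such a surface $Y$ together with an isometry $\varphi\colon\Pic X\to\Lambda_Y$ that preserves the canonical class; see Definition~\ref{def:model}.

\begin{introthm}[Theorem~\ref{thm:polygons}]
The polygons to which $(X,L)$ degenerates are exactly the polygons of the classes $\varphi(L)$, where $(Y,\varphi)$ runs through the Wahl models of $X$ for which $\varphi(L)$ is nef.
\end{introthm}

The second theorem reduces the first to a problem about fans. We solve it by running the minimal model program with scaling backwards. Starting from a nef adjoint class $L+\tau K_X$, we let $\tau$ decrease to zero. Whenever an edge of the polygon shrinks to a point, we modify the fan. There are two ways to do this each time, and the modifications make the singularities worse. The key step is a rule for choosing between the two that forces the process to stop (Proposition~\ref{prop:termination}).

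The modifications themselves are not new. They are toric forms of the antiflips of \cite{HTU}, whose braid group action is studied in \cite{TU}. They correspond to mutations of numerically exceptional sequences \cite{Per} and to nodal slides in almost toric bases \cite{Sym,Sch}, and the latter picture guided our argument. We verify directly everything that we need about them.

Finally, we return to valuation semigroups. If a valuation centred at $p$ induces a normal toric degeneration of $(X,L)$, then $-K_X\cdot L$ exceeds the Seshadri constant $\varepsilon(L;p)$ (Theorem~\ref{thm:valuation}). So valuations do not suffice to prove the main theorem. Our running example is the plane blown up in $17$ general points with $L=6H-\sum E_i$. It degenerates to an explicit quadrilateral, but no valuation induces a normal degeneration of it. We do not obtain a necessary and sufficient condition for the existence of such a valuation.

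\section{Notation and preliminaries}

We work over $\C$. A \emph{polarized surface} is a smooth projective surface together with an ample divisor. For toric geometry, we refer to \cite{CLS}.

\subsection{Degenerations}

Let $N=\Z^2$, with its determinant form, and let $M$ be the dual lattice. A \emph{polygon} is a two-dimensional rational polytope $\Delta\subset M_\R$, considered up to rational translations and lattice automorphisms. We write $X_\Delta$ for its toric surface and $\per(\Delta)$ for the sum of the lattice lengths of its edges.

\begin{definition}\label{def:deg}
A polarized surface $(X,L)$ \emph{degenerates to $\Delta$} if there are an integer $k\geq1$, a flat projective morphism $\CX\to B$ to a smooth connected curve, a relatively ample line bundle $\CL$, and points $0,1\in B$ such that
\begin{enumerate}
\item $(\CX_1,\CL_1)\cong(X,\CO_X(kL))$;
\item $k\Delta$ is a lattice polygon, and $(\CX_0,\CL_0)$ is its polarized toric surface.
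\end{enumerate}
We call such a family a \emph{normal toric degeneration} of $(X,L)$.
\end{definition}

\begin{lemma}\label{lem:necessary}
If $(X,L)$ degenerates to $\Delta$, then $-K_X\cdot L=\per(\Delta)>0$, and $X$ is rational.
\end{lemma}

\begin{proof}
The Hilbert polynomial of $(X,kL)$ is the Ehrhart polynomial of $k\Delta$. The Riemann--Roch and Pick formulas give $-K_X\cdot L=\per(\Delta)$ and $\chi(\CO_X)=1$. As $K_X\cdot L<0$, all plurigenera vanish. Hence $h^1(\CO_X)=0$, and Castelnuovo's criterion applies.
\end{proof}

\subsection{Wahl fans}

Let $\Sigma$ be a complete fan in $N_\R$. We denote its primitive ray generators by $u_j$, where $j\in\Z/n$, in counterclockwise order. Write
\[
u_j-u_{j-1}=b_jv_j\quad\text{with $v_j\in N$ primitive and $b_j\geq1$.}
\]

\begin{definition}
We call $\Sigma$ a \emph{Wahl fan}, and its toric surface $Y$ a \emph{Wahl surface}, if $\det(u_{j-1},v_j)=b_j$ for all $j$.
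\end{definition}

In suitable coordinates, the condition says that $u_{j-1}=(0,1)$ and $u_j=(-b_j^2,1+b_jc)$ with $c$ coprime to $b_j$. So it holds exactly when each fixed point of $Y$ is smooth or a Wahl singularity $\frac1{b^2}(1,ba-1)$, where $b=b_j$ and $\gcd(a,b)=1$. We will check primitivity with the transvections
\[
T_v(w):=w+\det(w,v)\,v,\qquad T_v\in\mathrm{SL}(N)\quad(v\in N).
\]
In a Wahl fan, we have $u_j=T_{v_j}(u_{j-1})$ and $\det(u_j,v_j)=b_j$.

Let $D_j\subset Y$ be the invariant curve of $u_j$, so that $K_Y=-\sum D_j$. Every class $\alpha\in N^1(Y)_\Q$ is represented by a divisor $\sum a_jD_j$ with rational coefficients. We set
\[
x_j:=\frac{a_j-a_{j-1}}{b_j}\qquad\text{and}\qquad\delta_j:=\det(v_j,v_{j+1}).
\]
The usual toric intersection numbers are $D_{j-1}\cdot D_j=1/b_j^2$ and
\[
D_j^2=-\frac{\det(u_{j-1},u_{j+1})}{b_j^2b_{j+1}^2}=-\frac{b_j^2+b_{j+1}^2-\delta_jb_jb_{j+1}}{b_j^2b_{j+1}^2}.
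\]
They yield
\begin{equation}\label{eq:length}
\alpha\cdot D_j=\frac{x_{j+1}}{b_{j+1}}-\frac{x_j}{b_j}+\frac{\delta_j\,a_j}{b_jb_{j+1}},
\qquad\text{and in particular}\qquad
-K_Y\cdot D_j=\frac{\delta_j}{b_jb_{j+1}}.
\end{equation}
The class $\alpha$ is nef if and only if all $\alpha\cdot D_j$ are non-negative. If it is nef and $\alpha^2>0$, these numbers are the lattice lengths of the edges of the polygon
\[
\Delta(\alpha):=\{m\in M_\R\mid\langle m,u_j\rangle\geq-a_j\text{ for all }j\}.
\]
Edges of length zero are allowed.

\subsection{The lattice of a Wahl surface}

\begin{definition}\label{def:model}
Let $\Lambda_Y\subset N^1(Y)_\Q$ be the group of classes having a representative for which all $a_j$ and all $x_j$ are integers. A \emph{Wahl model} of a smooth rational surface $X$ is a Wahl surface $Y$ together with a bijective isometry $\varphi\colon\Pic X\to\Lambda_Y$ such that $\varphi(K_X)=K_Y$.
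\end{definition}

For an integral divisor, $x_j$ is an integer exactly when there are $m\in M$ and $c\in\Z$ with $a_i=\langle m,u_i\rangle+c$ for $i=j-1,j$. Hence $\Lambda_Y$ consists of the classes of those Weil divisors that are locally linearly equivalent to multiples of $K_Y$. If $Y$ is smooth, then $\Lambda_Y=\Pic Y$, so a smooth toric surface is a Wahl model of itself. We extend all isometries $\Q$-linearly.

\begin{example}\label{ex:1}
The vectors $u_0=(0,1)$, $u_1=(-4,-1)$, $u_2=(25,-204)$ define a Wahl fan with
\[
(b_0,b_1,b_2)=(5,2,29),\qquad v_0=(-5,41),\quad v_1=(-2,-1),\quad v_2=(1,-7).
\]
Its surface is $Y=\PP(4,25,841)$, and \eqref{eq:length} gives $K_Y^2=9$. The rank one lattice $\Lambda_Y$ is unimodular by Lemma~\ref{lem:smoothing} below. So it is generated by $-K_Y/3$, and $Y$ is a Wahl model of $\PP^2$. If $H$ is the class of a line, then $\varphi(6H)$ is represented by $\frac{348}5D_1$. Its polygon is the triangle
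\[
\conv\left([0,0],\ \left[\tfrac{87}5,0\right],\ \left[\tfrac{2448}{145},\tfrac{60}{29}\right]\right).
\]
\end{example}

\section{Two modifications of Wahl fans}

We introduce two operations on Wahl fans. The first changes the lattice $\Lambda_Y$ as the blow-up of a point would. The second preserves the lattice but changes the nef cone.

\subsection{Blowing up}

Let $Y$ be a Wahl surface, and set $b:=b_1$. We insert the vector $u':=u_1+b^2u_0$ between $u_0$ and $u_1$. Let $\pi\colon Y'\to Y$ be the resulting morphism and $D'$ its exceptional curve. Set $E:=b^2D'$.

\begin{lemma}\label{lem:blowup}
The surface $Y'$ is a Wahl surface, and
\[
\Lambda_{Y'}=\pi^*\Lambda_Y\oplus\Z E,\qquad E^2=-1,\qquad K_{Y'}=\pi^*K_Y+E.
\]
\end{lemma}

\begin{proof}
The vector $v':=v_1+bu_0=T_{u_0}^{-1}(v_1)$ is primitive, and $\det(u_0,v')=b$. Hence $u'=u_0+bv'=T_{v'}(u_0)$ is primitive. Moreover, $u_1-u'=b^2(-u_0)$ and $\det(u',-u_0)=b^2$. So both new cones satisfy the Wahl condition, with indices $b$ and $b^2$. We obtain $D'^2=-b^2/(b^2\cdot b^4)$, that is, $E^2=-1$.

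Every invariant $\Q$-divisor on $Y'$ has the form $\pi^*(\sum a_jD_j)+cE$. Its coefficient along $D'$ is
\begin{equation}\label{eq:blowup}
a'=a_1+b^2(a_0+c).
\end{equation}
The $x$-values of the two new cones are therefore $x_1+b(a_0+c)$ and $-(a_0+c)$. All coefficients and $x$-values on $Y'$ are integers if and only if this holds on $Y$ and $c\in\Z$. Finally, for $a_0=a_1=-1$ and $c=1$, we get $a'=-1$.
\end{proof}

Consequently, if $Y$ is a Wahl model of $X$, then $Y'$ is a Wahl model of the blow-up of $X$ at any point.

\begin{example}\label{ex:2}
We continue Example~\ref{ex:1} and blow up $17$ times, always in the cone that starts at $u_0$. This inserts the rays $(-4,4j-1)$ for $1\leq j\leq17$, and gives a Wahl model of the plane blown up in $17$ points. Let $L=6H-E_1-\dots-E_{17}$. By \eqref{eq:blowup}, the new inequalities for $\varphi(L)$ are
\[
-4x+(4j-1)y\geq4j-\tfrac{348}5.
\]
All their boundary lines pass through the point $[\frac{343}{20},1]$ on the edge with normal $u_1$. Thus $\varphi(L)$ is nef, and its polygon is
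\[
\Delta=\conv\left([0,0],\ \left[\tfrac25,0\right],\ \left[\tfrac{343}{20},1\right],\ \left[\tfrac{2448}{145},\tfrac{60}{29}\right]\right).
\]
Its area is $\frac{19}2=\frac12L^2$, and $\per(\Delta)=\frac25+\frac14+\frac{31}{116}+\frac{12}{145}=1=-K\cdot L$.
\end{example}

\subsection{Antiflips}

An \emph{unfolding} of a Wahl surface $Y$ is a sequence of classes $\theta_j\in N^1(Y)_\Q$, indexed by $j\in\Z$, such that
\[
\theta_{j+1}-\theta_j=D_j;\qquad\text{in particular,}\qquad\theta_{j+n}=\theta_j-K_Y.
\]
A class $\alpha$ is nef if and only if the sequence $(\alpha\cdot\theta_j)_j$ is non-decreasing.

\begin{lemma}\label{lem:antiflip}
Let $(\theta_j)$ be an unfolding of $Y$, and assume $K_Y\cdot D_i>0$. Then there are a Wahl surface $Y'$ and a bijective isometry $\psi\colon\Lambda_Y\to\Lambda_{Y'}$ with $\psi(K_Y)=K_{Y'}$ that have the following property. Identify classes via $\psi$. Then an unfolding of $Y'$ arises from $(\theta_j)$ by the substitution
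\[
(\theta_i,\theta_{i+1})\longmapsto(\theta_{i+1},\theta^*),
\]
repeated $n$-periodically, where $\theta^*$ is an interior point of the segment $[\theta_i,\theta_{i+1}]$.

The same holds, with other $Y'$, $\psi$ and $\theta^*$, for a substitution $(\theta_i,\theta_{i+1})\mapsto(\theta^*,\theta_i)$.
\end{lemma}

\begin{proof}
Reversing the orientation of $N$ exchanges the two statements, so we prove the first. Assume $i=1$ and set $d:=-\delta_1$, which is positive by \eqref{eq:length}. We keep all $u_j$ with $j\neq1$ and define
\[
v_1':=v_2-dv_1,\qquad b_1':=b_2,\qquad u_1':=u_0+b_2v_1',\qquad v_2':=v_1,\qquad b_2':=b_1+db_2.
\]
The vector $v_1'=T_{v_1}^{-1}(v_2)$ is primitive, and $\det(u_0,v_1')=\det(u_1,v_2)=b_2$. So $u_1'=T_{v_1'}(u_0)$ is primitive. Furthermore,
\[
u_2-u_1'=b_2'v_1\qquad\text{and}\qquad\det(u_1',v_1)=\det(u_2,v_1)=b_1+db_2=b_2'.
\]
The angles from $u_0$ to $u_1'$ and from $u_1'$ to $u_2$ lie in $(0,\pi)$. Their sum is congruent modulo $2\pi$ to the corresponding sum for $u_1$, hence equal to it. So we have defined a Wahl fan. Let $Y'$ be its surface.

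We transform divisors by the same formulas: we keep $a_j$ for $j\neq1$ and set $a_1':=a_0+b_2(x_2-dx_1)$. Then
\[
x_1'=x_2-dx_1\qquad\text{and}\qquad x_2'=x_1.
\]
This linear bijection preserves principal divisors and the canonical divisor. It also preserves, in both directions, the integrality of all $a_j$ and $x_j$. Hence it induces an isomorphism $\psi\colon\Lambda_Y\to\Lambda_{Y'}$ with $\psi(K_Y)=K_{Y'}$.

Let $\lambda_j:=\alpha\cdot D_j$ and $\lambda_j':=\psi(\alpha)\cdot D_j'$. Clearly $\lambda_j'=\lambda_j$ for $j\neq0,1,2$. We claim that
\begin{equation}\label{eq:flip}
\lambda_0'=\lambda_0+\lambda_1,\qquad\lambda_1'=-\frac{b_1}{b_2'}\lambda_1,\qquad\lambda_2'=\lambda_2+\frac{b_1}{b_2'}\lambda_1.
\end{equation}
Applying $\det(u_0,\cdot)$ to the linear relation between $v_0$, $v_1$, $v_1'$ gives $b_1\delta_0'-b_2\delta_0=-db_0$. So \eqref{eq:length} yields
\[
\lambda_0'-\lambda_0=\frac{x_2-dx_1}{b_2}-\frac{x_1}{b_1}-\frac{da_0}{b_1b_2}=\frac{x_2}{b_2}-\frac{x_1}{b_1}-\frac{da_1}{b_1b_2}=\lambda_1.
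\]
Next, we have $\delta_1'=d$, and therefore
\[
b_2b_2'\lambda_1'=b_2x_1-b_2'(x_2-dx_1)+da_1'=b_2x_1-b_1x_2+da_1=-b_1b_2\lambda_1.
\]
The third equation in \eqref{eq:flip} now follows from $\sum\lambda_ju_j=0=\sum\lambda_j'u_j'$.

Using \eqref{eq:flip}, we compute
\[
\psi(\alpha)^2-\alpha^2=\sum a_j'\lambda_j'-\sum a_j\lambda_j=\lambda_1\Big(a_0-a_1+\frac{b_1}{b_2'}(a_2-a_1')\Big)=\lambda_1(-b_1x_1+b_1x_2')=0.
\]
Thus $\psi$ is an isometry, and \eqref{eq:flip} expresses the classes $D_j'$ in terms of the $D_j$. It says that the asserted substitution gives an unfolding, with $\theta^*=(b_1\theta_1+db_2\theta_2)/b_2'$.
\end{proof}

We call both substitutions \emph{antiflips}. The first \emph{keeps} $\theta_{i+1}$ and \emph{replaces} $\theta_i$. The second keeps $\theta_i$ and replaces $\theta_{i+1}$. Antiflips turn Wahl models of $X$ into Wahl models of $X$.

\begin{example}
The Hirzebruch surface $\F_3$, with rays $(1,0)$, $(0,1)$, $(-1,3)$, $(0,-1)$, is a Wahl model of $\F_1$. Its anticanonical class is negative on $D_1$. The first antiflip replaces $u_1=(0,1)$ by $(1,1)$ and creates a singularity $\frac14(1,1)$. Now the anticanonical class is ample, with polygon $\conv([-1,1],[-1,0],[-\frac12,-\frac12],[4,1])$.
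\end{example}

\section{Existence of Wahl models}

In this section, we show that every nef class of negative canonical degree stays nef on a suitable Wahl model.

\subsection{Termination of antiflips}

\begin{proposition}\label{prop:termination}
Let $\alpha$ be a nef class on a Wahl surface $Y$, and let $\tau\geq0$ be a rational number with $K_Y\cdot(\alpha-\tau K_Y)<0$. Then finitely many antiflips lead to a Wahl surface on which $\alpha-\tau K_Y$ is nef.
\end{proposition}

\begin{proof}
We identify the lattices of all surfaces that occur, and we write $K$ for their canonical class. Set $\alpha_s:=\alpha-sK$. Given an unfolding, consider the affine functions
\[
f_j(s):=\alpha_s\cdot\theta_j\qquad\text{and}\qquad P(s):=-K\cdot\alpha_s.
\]
Then $f_{j+n}=f_j+P$. The function $P$ has slope $K^2$, and $P(\tau)>0$. The class $\alpha_s$ is nef if and only if $f_j(s)\leq f_{j+1}(s)$ for all $j$.

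\smallskip
\emph{The rule.} Initially, we give $f_j$ the label in $\{1,\dots,n\}$ that is congruent to $j$ modulo $n$. At each step, let $s$ be the largest number in $[0,\tau]$ for which $\alpha_s$ is nef on the current surface. If $s=\tau$, we stop. Otherwise, there is an index $i$ such that $f_i(s)=f_{i+1}(s)$ and $f_i$ has larger slope than $f_{i+1}$. The difference of the slopes is $K\cdot D_i$, so Lemma~\ref{lem:antiflip} applies. We perform the antiflip that \emph{keeps the function with the smaller label}. The kept function retains its label, and the new function inherits the label of the replaced one.

Thus the two labels exchange places, and any $n$ consecutive labels remain distinct. The new function has the same value at $s$ as the two old ones, and its slope lies strictly between theirs. In particular, $\alpha_s$ is still nef, so $s$ never decreases from one step to the next.

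\smallskip
\emph{Termination.} Suppose that the process does not stop. Let $c$ be the smallest label whose functions are replaced infinitely often. Discarding finitely many steps, we may assume that the functions with labels less than $c$ are never replaced. Call them \emph{walls}. Two walls never exchange places, as this would replace one of them.

We follow one function $g$ with label $c$ through its replacements. It is replaced exactly when it exchanges places with a wall. Suppose that it first passes a wall $h$ from left to right; the other case is symmetric. This lowers the slope of $g$, but the new slope is still larger than that of $h$. The slope then stays the same until $g$ next passes a wall. That wall cannot be $h$: since $h$ is now on the left of $g$, an exchange would require $h$ to have the larger slope. So it is the next wall on the right. By induction, $g$ passes consecutive walls from left to right forever, and its slope decreases each time.

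A replacement at time $s$ does not increase $g$ on $[s,\tau]$. Hence the slopes of $g$, and its values at the times of the exchanges, are bounded above. On the other hand, $g$ passes the wall $h+kP$ for every $k\geq1$, say at time $s_k\in[0,\tau]$. At that moment, the wall has the same value as $g$ and a smaller slope. So both $kK^2$ and $kP(s_k)$ are bounded above. The first bound gives $K^2\leq0$. But then $P(s_k)\geq P(\tau)>0$, which contradicts the second.
\end{proof}

\subsection{Reversing the minimal model program}\label{sec:mmp}

Let $X$ be a smooth rational surface of Picard number at least three. It contains a $(-1)$-curve, and every $K_X$-negative extremal ray is spanned by one. So for a nef class $A$ and $t\geq0$, the cone theorem gives
\begin{equation}\label{eq:cone}
A+tK_X\text{ is nef}\iff t\leq\tau(A):=\inf\{A\cdot e\mid e\text{ is a $(-1)$-curve}\}.
\end{equation}
The infimum is attained if $A$ is rational, because the numbers $A\cdot e\geq0$ have bounded denominators. It is also attained if $A$ is an ample real class.

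\begin{theorem}\label{thm:model}
Let $X$ be a smooth rational surface, and let $A\in\Pic(X)_\Q$ be a nef class with $K_X\cdot A<0$ or $A=0$. Then $X$ has a Wahl model $(Y,\varphi)$ for which $\varphi(A)$ is nef.
\end{theorem}

\begin{proof}
We use induction on the Picard number. If it is at most two, then $X$ is toric, and we take $Y=X$.

Otherwise, set $\tau:=\tau(A)$. The class $A':=A+\tau K_X$ is nef and vanishes on some $(-1)$-curve $e$. We check that $A'=0$ or $K_X\cdot A'<0$. If $A=0$, then $A'=0$. If $A\neq0$ and $K_X^2\leq0$, then $K_X\cdot A'\leq K_X\cdot A<0$. If $A\neq0$ and $K_X^2>0$, then $-K_X\cdot A>0$ shows that $-K_X$ lies in the positive cone. By the Hodge index theorem, $-K_X$ is then positive on every non-zero nef class.

Let $\sigma\colon X\to\bar X$ be the contraction of $e$. Then $A'=\sigma^*\bar A$ for a nef class $\bar A$ with $K_{\bar X}\cdot\bar A=K_X\cdot A'$. By induction, $\bar A$ is nef on a Wahl model of $\bar X$. Lemma~\ref{lem:blowup} gives a Wahl model of $X$ on which $A'$ is nef, being a pullback. If $A=0$, we are done. If not, we apply Proposition~\ref{prop:termination} to $A=A'-\tau K_X$.
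\end{proof}

\section{From fans to families}

To turn a Wahl model of $X$ into a degeneration, we smooth it and then recognize the smoothing from its lattice. Throughout, $\DD$ denotes a small disc around $0\in\C$.

\subsection{Smoothing a Wahl surface}

The following facts are standard; \textit{cf.}~\cite{Wah,HP}. We include the argument to identify the lattice.

\begin{lemma}\label{lem:smoothing}
Every Wahl surface $Y$ has a projective $\Q$-Gorenstein smoothing $\CY\to\DD$. For any such smoothing, the line bundles on $Y$ extend to $\CY$, and the fibres $\CY_t$ with $t\neq0$ are rational. There is a bijective isometry
\[
\spz\colon\Pic\CY_t\longrightarrow\Lambda_Y
\]
with $\spz(K_{\CY_t})=K_Y$ and $\spz(\CL_t)=\CL_0$ for every line bundle $\CL$ on $\CY$.
\end{lemma}

\begin{proof}
The singularity $\frac1{b^2}(1,ba-1)$ has the $\Q$-Gorenstein smoothing
\[
\{xy=z^b+t\}\big/\mu_b,\qquad\text{where $\mu_b$ acts with weights $(1,-1,a)$.}
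\]
Obstructions to globalizing these smoothings lie in $H^2(T_Y)$, which is dual to $\operatorname{Hom}(T_Y,\omega_Y)$. As $-K_Y$ is effective, this space embeds into $H^0(\Omega_Y^{\vee\vee})=0$; \textit{cf.}~\cite[Proposition~3.1]{HP}. Since $H^1(\CO_Y)=H^2(\CO_Y)=0$, all line bundles extend, the family is projective, and $H^1(\CO_{\CY_t})=0$. The canonical class is negative on an ample class of $Y$, hence on one of $\CY_t$. So $\CY_t$ is rational, and $\Pic\CY_t=H^2(\CY_t,\Z)$.

Let $Y^\circ$ be the complement of small conical neighbourhoods of the singular points. Topologically, $\CY_t$ is obtained by gluing the Milnor fibres $B_i$ to $Y^\circ$. Each $B_i$ is a rational homology ball. Its universal cover is $\{xy=z^b+t\}$, and $\mu_b$ acts on the nowhere vanishing $2$-form of this cover by a faithful character. Hence $H^2(B_i,\Z)\cong\Z/b$ is generated by the canonical class.

We have $H^2(Y^\circ,\Z)=\Cl Y$, since both groups are the quotient of the Picard group of a toric resolution by the exceptional curves. Likewise, $H^2(\partial B_i,\Z)$ is the local class group. By the Mayer--Vietoris sequence, the image of $H^2(\CY_t,\Z)\to\Cl Y$ consists of the classes that are locally multiples of $K_Y$. Modulo torsion, this image is $\Lambda_Y$. With rational coefficients, $H^2(Y^\circ,\partial Y^\circ)$ maps isomorphically to $H^2(\CY_t)$, $H^2(Y)$ and $H^2(Y^\circ)$. So the resulting map $\spz$ is injective and respects intersection numbers. The last assertions follow by restricting to $Y^\circ$.
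\end{proof}

Conversely, all smoothings of toric surfaces come from Wahl surfaces. The next statement is obtained by applying the theory of P-resolutions and M-resolutions to each cyclic quotient singularity of $X_\Delta$.

\begin{theorem}[Koll\'ar--Shepherd-Barron {\cite[\S3]{KSB}}, Behnke--Christophersen \cite{BC}]\label{thm:KSB}
Let $\CX\to\DD$ be a smoothing of $X_\Delta$. After a finite base change, there are a Wahl surface $Y$, a $\Q$-Gorenstein smoothing $\CY\to\DD$ of $Y$, and a morphism $\CY\to\CX$ over $\DD$ that is an isomorphism over $\DD\setminus\{0\}$ and restricts to a birational toric morphism $Y\to X_\Delta$.
\end{theorem}

\subsection{Recognizing a rational surface}

\begin{proposition}\label{prop:torelli}
Let $X$ and $X'$ be smooth rational surfaces, and let $\psi\colon\Pic X\to\Pic X'$ be a bijective isometry with $\psi(K_X)=K_{X'}$. Assume that there is an ample real class $A$ such that $K_X\cdot A<0$ and $\psi(A)$ is ample.

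Then $X$ and $X'$ are fibres of a smooth projective morphism $\CS\to B$, with $B$ smooth and irreducible, such that for each $c\in\Pic X$ some line bundle on $\CS$ restricts to $c$ and to $\psi(c)$.
\end{proposition}

\begin{proof}
We use induction on the Picard number. The case of $\PP^2$ is clear.

Let $X=\F_r$ and $X'=\F_{r'}$. We may assume $r\geq r'$, and the lattices show that $r\equiv r'\pmod2$. The fibre class $f$ satisfies $f^2=0$ and $K_X\cdot f=-2$. For odd $r$, it is the only such class. For even $r$, there is exactly one other, and if $r>0$, it has larger $A$-degree than $f$. So $\psi(f)$ is the fibre class of $X'$, after choosing the appropriate ruling if $r'=0$. Now projectivize the universal extension over $B=\operatorname{Ext}^1(\CO_{\PP^1}(r),\CO_{\PP^1})$. This family contains $X$ and $X'$. Its line bundles identify $\Pic X$ with $\Pic X'$, preserving the fibre class and the canonical class. These two classes span $\Pic(X)_\Q$, so the identification is $\psi$.

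Now let the Picard number be at least three. The hypotheses on $A$ are open, so we may assume that $A$ is orthogonal to no non-zero integral class. Let $e'$ be a $(-1)$-curve on $X'$, and set $c:=\psi^{-1}(e')$. Then $\chi(\CO_X(c))=1$ and $(K_X-c)\cdot A<0$, so $c$ is effective. By \eqref{eq:cone}, we get
\[
0\leq(A+\tau(A)K_X)\cdot c=\psi(A)\cdot e'-\tau(A).
\]
Hence $\tau(A)\leq\tau(\psi(A))$, and by symmetry equality holds. So there are $(-1)$-curves $e$ and $e'$ with $A\cdot e=\psi(A)\cdot e'$. By the choice of $A$, this forces $\psi(e)=e'$.

Contract $e$ and $e'$. The pushforwards of $A$ and $\psi(A)$ are ample and have negative canonical degree. Induction gives a family $\bar\CS\to\bar B$ containing the two contracted surfaces. We take $B:=\bar\CS$ and let $\CS$ be the blow-up of $\bar\CS\times_{\bar B}\bar\CS$ along the diagonal.
\end{proof}

\subsection{Contracting in families}

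Let $V$ be a projective variety with a line bundle $\CL$. We call $(V,\CL)$ \emph{good} if $\CL$ is globally generated, has no higher cohomology, and the morphism $\Phi$ given by $|\CL|$ satisfies $R\Phi_*\CO_V=\CO_{\Phi(V)}$.

\begin{lemma}\label{lem:good}
In a flat projective family of varieties with a line bundle, the good fibres form an open set. Over this set, the images $\Phi(V)$ form a flat family in a projective bundle.
\end{lemma}

\begin{proof}
Near a good fibre, the direct image of the line bundle is locally free and commutes with base change. So $\Phi$ extends to a morphism from the total space to a projective bundle $\PP$. By flatness, the complex $R\Phi_*\CO$ commutes with derived restriction to fibres. Its restriction to the good fibre is a sheaf in degree zero. Hence, nearby, it is a sheaf that is flat over the base. By Nakayama's lemma, it is a quotient of $\CO_\PP$ there. Restricting to the nearby fibres gives both claims.
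\end{proof}

\section{Degeneration criterion}

\subsection{The polygons of a polarized surface}

\begin{theorem}\label{thm:polygons}
A polarized surface $(X,L)$ degenerates to a polygon $\Delta$ if and only if $X$ is rational and has a Wahl model $(Y,\varphi)$ such that $\varphi(L)$ is nef with polygon $\Delta$.
\end{theorem}

\begin{proof}
Let $(\CX,\CL)\to B$ be a degeneration to $\Delta$. Then $X$ is rational by Lemma~\ref{lem:necessary}. The smooth fibres lie over a connected Zariski open subset of $B$. Parallel transport therefore identifies $(\Pic X,K_X,kL)$ with $(\Pic\CX_t,K_{\CX_t},\CL_t)$ for $t\neq0$ near $0$. Theorem~\ref{thm:KSB} and Lemma~\ref{lem:smoothing} now give a Wahl model $(Y,\varphi)$ for which $\varphi(kL)$ is the pullback of $\CL_0$ under $Y\to X_\Delta$. This class is nef with polygon $k\Delta$.

Conversely, let $(Y,\varphi)$ be a Wahl model such that $\varphi(L)$ is nef with polygon $\Delta$. Note that $K_X\cdot L=-\per(\Delta)<0$. Choose $k$ such that $kL$ is very ample without higher cohomology and $\varphi(kL)$ is Cartier. Then $(X,kL)$ is good. The pair $(Y,\varphi(kL))$ is good too, with image $X_\Delta$. Indeed, nef line bundles on toric varieties are globally generated without higher cohomology, lattice polygons are very ample, and birational toric morphisms satisfy $R\Phi_*\CO=\CO$.

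Let $\CY\to\DD$ be a smoothing as in Lemma~\ref{lem:smoothing}, and extend $\varphi(kL)$ to it. By Lemma~\ref{lem:good}, the nearby fibres are good, and their images form a flat family of surfaces $Z_t\subset\PP^r$ with $Z_0=X_\Delta$.

Choose an ample class $\beta$ on $Y$ and a small rational $\epsilon>0$. The class $A:=L+\epsilon\varphi^{-1}(\beta)$ is ample on $X$ and has negative canonical degree. Moreover, $\varphi(A)$ is ample on $Y$, so $\spz^{-1}\varphi(A)$ is ample on $\CY_t$ for small $t\neq0$. Thus Proposition~\ref{prop:torelli} applies to $\psi:=\spz^{-1}\circ\varphi$. It gives a family over an irreducible base that contains the good pairs $(X,kL)$ and $(\CY_t,\psi(kL))$.

The good locus of this base is open and irreducible. By Lemma~\ref{lem:good}, the frame bundle over it maps to the Hilbert scheme of $\PP^r$. Hence $[X]$ and $[Z_t]$ lie on a common irreducible component of the Hilbert scheme. So all $[Z_t]$ with $t\neq0$ small lie in the union of the components through $[X]$. This union is closed and therefore contains $[X_\Delta]$. Choose an irreducible curve through $[X]$ and $[X_\Delta]$ in one of these components. Pulling back the universal family to its normalization gives the required degeneration.
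\end{proof}

\begin{theorem}\label{thm:main}
A polarized surface $(X,L)$ has a normal toric degeneration if and only if $X$ is rational and $K_X\cdot L<0$. In that case, every polygon to which it degenerates has area $L^2/2$, lattice perimeter $-K_X\cdot L$, and at most $\rho(X)+2$ vertices.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:necessary}. If it holds, Theorem~\ref{thm:model} provides a Wahl model on which $\varphi(L)$ is nef. Since $\varphi(L)^2=L^2>0$, this class has a two-dimensional polygon, and Theorem~\ref{thm:polygons} applies. The last sentence also follows from Theorem~\ref{thm:polygons}, because a Wahl model of $X$ has $\rho(X)+2$ rays.
\end{proof}

The proof is constructive: Lemmas~\ref{lem:blowup} and~\ref{lem:antiflip} compute a polygon from the sequence of contractions in Section~\ref{sec:mmp}.

\subsection{Comparison with valuation semigroups}

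Let $\nu\colon\C(X)^\times\to\Z^2$ be a surjective valuation that is trivial on $\C$, for any total group order on $\Z^2$. This includes the valuations of all admissible flags on $X$ and on its birational models. The centre of $\nu$ is a closed point $p$, and its residue field is $\C$. We evaluate sections by trivializing $L$ at $p$.

\begin{definition}
We call $\nu$ \emph{normal for $L$} if there is a polygon $\Delta$ such that
\[
\nu\big(H^0(X,\ell L)\setminus\{0\}\big)=\ell\Delta\cap\Z^2
\]
for all sufficiently divisible $\ell$.
\end{definition}

This says that the valuation semigroup of a multiple of $L$ is finitely generated and saturated. For flags, it is the condition under which the degeneration of \cite{And} is normal; \textit{cf.}~\cite{Mer}.

\begin{theorem}\label{thm:valuation}
If $\nu$ is normal for $L$ and has centre $p$, then $-K_X\cdot L>\varepsilon(L;p)$.
\end{theorem}

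\begin{proof}
As the residue field is $\C$, we have $h^0(\ell L)=\#(\ell\Delta\cap\Z^2)$ for divisible $\ell$. Hence $\per(\Delta)=-K_X\cdot L$.

Let $(\CO,\fm)$ be the local ring at $p$, and set $\Gamma:=\nu(\CO\setminus\{0\})$. Every element of $\CO$ is a quotient of sections of some $\ell L$ with denominator not vanishing at $p$. So $0\in\Delta$ and $\Gamma=\cone(\Delta)\cap\Z^2$. All non-zero elements of $\Gamma$ are positive, so $0$ is a vertex of $\Delta$. Since $\Gamma$ is finitely generated, it has a smallest non-zero element $\gamma$, which is primitive. Choose $x\in\fm$ with $\nu(x)=\gamma$. Then $x\notin\fm^2$, and $\CO/(x)$ is a discrete valuation ring.

We claim that $\gamma$ lies on a boundary ray of $\cone(\Delta)$. Suppose not. Choose $f_1,f_2\in\fm$ whose values $\gamma_1,\gamma_2$ generate the two boundary rays. No multiple of $\gamma_i$ lies in $\gamma+\Gamma$. In particular, $f_i\notin(x)$. Let $n_i\geq1$ be the order of $f_i$ in $\CO/(x)$. Then
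\[
f_1^{n_2}-uf_2^{n_1}\in(x)
\]
for a unit $u$. As $n_2\gamma_1\neq n_1\gamma_2$, the value of the left-hand side is one of these two vectors. But it also lies in $\gamma+\Gamma$, a contradiction.

If $\ell L$ separates $j$-jets at $p$, it has a section congruent to $x^j$ modulo $\fm^{j+1}$. All values on $\fm^{j+1}$ are at least $(j+1)\gamma$, so this section has value $j\gamma$. Thus $\frac j\ell\gamma\in\Delta$. The largest admissible ratio $j/\ell$ tends to $\varepsilon(L;p)$ as $\ell$ grows \cite[Theorem~5.1.17]{Laz}. So $\Delta$ has an edge of lattice length at least $\varepsilon(L;p)$, and its perimeter is larger.
\end{proof}

\begin{corollary}
Let $X$ be a smooth rational surface for which $-K_X$ is not pseudo-effective. Then there is a non-empty open subcone of the ample cone such that, for every divisor $L$ in it, $(X,L)$ has a normal toric degeneration but no valuation is normal for $L$.
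\end{corollary}

\begin{proof}
By assumption, $K_X$ is positive on some ample class. Since $X$ is rational, $K_X$ is negative on another. So there is an ample rational class $L_0$ with $K_X\cdot L_0=0$. By Seshadri's criterion, $\eta:=\inf_p\varepsilon(L_0;p)$ is positive. Consider the open set of classes $L$ for which $L-\frac12L_0$ is ample and $0<-K_X\cdot L<\eta/2$. It is non-empty, and its classes satisfy $\varepsilon(L;p)\geq\eta/2$ for all $p$. Apply Theorems~\ref{thm:main} and~\ref{thm:valuation} to the cone over this set.
\end{proof}

\begin{example}
We conclude Example~\ref{ex:2}. Let $X$ be the plane blown up in $17$ general points. The divisor $L=6H-\sum E_i$ is very ample \cite{dAH}. By Theorem~\ref{thm:polygons}, the pair $(X,L)$ degenerates to the quadrilateral of Example~\ref{ex:2}. However, $\varepsilon(L;p)\geq1=-K_X\cdot L$ at every point $p$. By Theorem~\ref{thm:valuation}, no flag on any birational model of $X$ gives a multiple of $L$ a finitely generated and saturated valuation semigroup.
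\end{example}

\end{document}
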